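# Detection of Multivariate Shuffled Regression in High Dimension via a Truncated Kernel Statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multivariate shuffled regression, $m$ responses depend on an unknown $m$-dimensional projection of $d$ Gaussian covariates, and the pairing of the $n$ records is lost. We study when this model can be distinguished from independence. For every $1\le m\le d$ and every $n\ge(md)^{1+\delta}$, we show that the critical signal-to-noise ratio solves one explicit equation. The threshold is sharp whenever $m\to\infty$, at any rate, and is determined up to a constant factor when $m$ is bounded. The critical noise variance tends to zero, to a constant or to infinity according as $m\ll\log d$, $m\asymp\log d$ or $m\gg\log d$. Above the threshold, a normalized kernel two-sample statistic has vanishing errors. Below it, every test is asymptotically powerless, and no estimator of the projection improves on the zero matrix.

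## 1 Introduction

Suppose that two sets of measurements are taken on the same individuals and then stored without identifiers. Deciding whether the two files are dependent is the broken sample problem [DeGroot and Goel (1980), Bai and Hsing (2005)]. When the joint law of a matched pair is known, the problem is well understood; see Elimelech and Huleihel (2023) and Jiao, Wu and Xu (2025).

In this article, the joint law contains an unknown linear map. We use the model of Li (2025),
$$Y=\frac{\Pi XQ+\sigma Z}{\sqrt{1+\sigma^2}},$$
where $X\in\mathbb R^{n\times d}$ and $Z\in\mathbb R^{n\times m}$ are standard Gaussian, $\Pi$ is a hidden permutation matrix, and $Q\in\mathbb R^{d\times m}$ is a hidden matrix with orthonormal columns. The case $m=1$ is shuffled linear regression [Pananjady, Wainwright and Courtade (2018)]. The case $m=d$ is the alignment of two point clouds under an unknown rotation [Wang et al. (2022), Even et al. (2024)].

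Two papers are closest to ours. Li (2025) studied tests given by low-degree polynomials. For $m=o(d)$, polynomials of degree $o((d/m)^{1/4})$ fail even when $\sigma=0$. For $m=d$, a constant degree suffices when $\sigma\to0$, and degree $o(\sigma)$ fails when $\sigma\to\infty$. These results do not locate the threshold for unrestricted tests. Gong, Wu and Xu (2026) studied that threshold for $m=1$. They showed that it is $\sigma^2\asymp(d\log d)^{-1}$ when $d\to\infty$ and $d=o(\log n/\log\log n)$. In higher dimensions they proved that detection is possible if $\sigma^2=o((d\log d)^{-2})$ and impossible if $\sigma^2\ge C(d\log d)^{-1}$, and they left the threshold open. To the best of our knowledge, it has not been determined for $1<m<d$.

Our main contribution is a single formula for all $m$. With $\rho^2=1/(1+\sigma^2)$, the threshold is the solution of
$$\min_{0\le s\le1}\ n^{1-s}(1-\rho^2)^{-ms/2}(1-s^2\rho^2)^{-m/2}=md\log d .\tag{1}$$
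The left side measures the dependence that survives shuffling when $Q$ is known. The right side is the cost of searching for $Q$. We prove that the transition occurs within a factor $\exp\{C/\sqrt{\min(m,\log d)}\}$ of the solution of (1). It is therefore sharp whenever $m\to\infty$. For bounded $m$ we obtain the order of the threshold, but not its leading constant.

Several ingredients come from earlier work. Scanning a two-sample statistic over a net of directions is used by Gong, Wu and Xu (2026). The cycle expansion of the second moment is standard for broken samples; see Jiao, Wu and Xu (2025). Truncating a likelihood ratio before taking its second moment is also standard; see, for example, Butucea and Ingster (2013). The left side of (1), divided by $n$, has the form of the channel resolvability bound of Hayashi (2006). What makes the argument work for all $m$ is that one truncation, capping the likelihood ratio of a single pair at $n$, governs both the test and the lower bound.

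Section 2 introduces the model and the function in (1). Section 3 presents the test, the lower bound, the main theorem and its explicit forms. Section 4 lists what remains open. Proofs are given in Appendices A and B.

Throughout, $\nu$ is the standard Gaussian measure on $\mathbb R^m$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. We write $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$. The positive constants $c$ and $C$ depend only on the number $\delta$ in Assumption 1 and may change between occurrences. Limits are taken as $d\to\infty$, and inequalities are asserted for all large $d$.

## 2 The Model and Its Properties

### 2.1 The Definition of the Testing Problem

Let $\mathcal V$ be the set of $d\times m$ matrices $Q$ with $Q^\top Q=I_m$. We observe $X_1,\dots,X_n\in\mathbb R^d$ and $Y_1,\dots,Y_n\in\mathbb R^m$. Under the null law $\mathbb P_0$, all these vectors are independent and standard Gaussian. Under the alternative law $\mathbb P_1$,
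$$Y_i=\rho\,Q^\top X_{\pi(i)}+\sqrt{1-\rho^2}\,Z_i ,$$
where the $X_i$ and $Z_i$ are standard Gaussian, $Q$ is uniform on $\mathcal V$, $\pi$ is a uniform permutation, and all of them are independent. The signal-to-noise ratio is
$$\tau=\frac{\rho^2}{1-\rho^2}=\frac1{\sigma^2}.$$
The smallest possible sum of the two error probabilities is $1-\mathrm{TV}(\mathbb P_0,\mathbb P_1)$. Replacing each $Y_i$ by $rY_i+\sqrt{1-r^2}Z_i'$, with fresh Gaussian noise, preserves $\mathbb P_0$ and changes $\rho$ to $r\rho$. Hence the total variation distance is nondecreasing in $\tau$.

**Assumption 1.** We have $d\to\infty$, $1\le m\le d$ and $n\ge(md)^{1+\delta}$ for a fixed $\delta>0$.

No upper bound on $n$ is imposed. We set
$$D=md\log d,\qquad \mu=\min(m,\log d),\qquad J=\frac m2\log(1+\tau).$$

### 2.2 The Information Function and Its Properties

The density of $N(\rho x,(1-\rho^2)I_m)$ with respect to $\nu$ is the Mehler kernel
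$$k_\rho(x,y)=\exp\Big\{J-\frac{\rho^2|x|^2-2\rho\langle x,y\rangle+\rho^2|y|^2}{2(1-\rho^2)}\Big\}.$$
It is symmetric, and it satisfies $\int k_\rho(x,y)\,d\nu(y)=1$ and $\int k_\rho(x,z)k_r(z,y)\,d\nu(z)=k_{\rho r}(x,y)$. We abbreviate $k=k_\rho$ and write $\mathbb E_{[r]}$ for integration against $k_r\,d\nu\,d\nu$.

**Proposition 1.** For $0\le r\le\rho$ and $0\le s\le1$,
$$\mathbb E_{[r]}k^s=e^{sJ}\Big(1-s\rho\frac{1+r}{1+\rho}\Big)^{-m/2}\Big(1+s\rho\frac{1-r}{1-\rho}\Big)^{-m/2}.$$

**Definition 2.** The information function is
$$B(\tau)=\min_{0\le s\le1}n^{1-s}\,\mathbb E_{[\rho]}k^s=\min_{0\le s\le1}n^{1-s}e^{sJ}(1-s^2\rho^2)^{-m/2}.$$

The function $B$ is continuous and nondecreasing, with $B(0)=1$ and $B(\tau)=n$ once $J\ge\log n$. We work on the interval
$$\mathcal T=\{\tau:\ d^{1/2}\le B(\tau)\le(md)^{1+\delta/2}\}.$$

**Proposition 3.** Suppose that Assumption 1 holds and $\tau\in\mathcal T$.

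(i) Every minimizer $s$ in Definition 2 satisfies $s\ge s_0:=\delta/(2+2\delta)$.

(ii) We have $J\le\log B(\tau)\le2J$ and $c\mu\le m\rho^2\le C\mu$.

(iii) If $\tau'\in\mathcal T$ and $\tau'<\tau$, then $\log B(\tau)-\log B(\tau')\ge c\mu\log(\tau/\tau')$.

In particular, there is a unique $\tau_*$ with $B(\tau_*)=D$, which is equation (1). Part (iii) explains why the transition sharpens as $m$ grows. An error factor $e^{o(\mu)}$ in $B$ changes $\tau$ only by a factor $1+o(1)$.

## 3 Test Statistic and Asymptotic Theory

### 3.1 Test Statistic

Define the truncated kernel and its marginal mean by
$$g(x,y)=\min\{k(x,y)/n,\,1\},\qquad \bar g(y)=\int g(x,y)\,d\nu(x).$$
For $V\in\mathcal V$ and $\lambda\in(0,1]$, let
$$\xi_V(y)=\sum_{i=1}^n\{g(V^\top X_i,y)-\bar g(y)\},\qquad T_V=\lambda\sum_{j=1}^n\xi_V(Y_j)-n\log\int e^{\lambda\xi_V}d\nu .$$
After centering, the first term of $T_V$ is the cross term of a kernel two-sample statistic [Gretton et al. (2012)] comparing the projected covariates with the responses. The second term normalizes it using the covariates alone. The normalization gives an exact exponential tail bound under the null.

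**Proposition 4.** For every $V\in\mathcal V$ and $t>0$, we have $\mathbb P_0(T_V\ge t)\le e^{-t}$.

### 3.2 Power Analysis

Set $p=4+2\delta$, $\eta=d^{-2p-3}$ and $\beta=\exp(-12\sqrt{m\rho^2})/400$.

**Proposition 5.** Suppose that Assumption 1 holds, $\tau\in\mathcal T$ and $\lambda=\beta/16$. Then, uniformly over $Q,V\in\mathcal V$ with $\|V-Q\|\le\eta$,
$$\mathbb P_1\big(T_V\ge\beta^2B(\tau)/64\ \big|\ Q\big)\to1 .$$

An $\eta$-net of $\mathcal V$ has logarithmic size at most $CD$. By Propositions 4 and 5, the maximum of $T_V$ over such a net separates the hypotheses once $\beta^2B(\tau)$ exceeds a large multiple of $D$.

### 3.3 Lower Bound

For given $Q$ and $\pi$, put $k_i=k(Q^\top X_{\pi(i)},Y_i)$. Call $(Q,\pi)$ *regular* if
$$\sum_{i=1}^n\log_+(k_i/n)\le2B(\tau)/s_0 .$$
Define the likelihood ratio for known $Q$, and its truncation, by
$$L_Q=\frac1{n!}\sum_\pi\prod_{i=1}^nk_i,\qquad L_Q^\circ=\frac1{n!}\sum_\pi\mathbf 1\{(Q,\pi)\text{ is regular}\}\prod_{i=1}^nk_i .$$

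**Proposition 6.** Suppose that Assumption 1 holds and $\tau\in\mathcal T$. Then $\mathbb E_0L_Q^\circ\to1$ and
$$\mathbb E_0(L_Q^\circ)^2\le\exp\{CB(\tau)\log(2m)\}.$$
Neither expectation depends on $Q$.

This bound handles pairs $Q,Q'$ with a large overlap. For the remaining pairs, let $M=Q^\top Q'$ have singular values $\theta_1,\dots,\theta_m$, and define
$$\Omega=\rho^2|\mathrm{tr}\,M|+\sum_{i=1}^mh(\rho^2\theta_i),\qquad h(x)=-\log(1-x)-x=\sum_{j\ge2}\frac{x^j}j .$$

**Proposition 7.** For all $Q,Q'\in\mathcal V$, we have $\mathbb E_0[L_QL_{Q'}]\le\exp(3\Omega e^{3\Omega})$.

**Proposition 8.** Suppose that Assumption 1 holds, $\tau\in\mathcal T$, and $Q,Q'$ are independent and uniform on $\mathcal V$. Then, for every fixed $\varepsilon>0$,
$$\mathbb P(\Omega>\varepsilon)\le\exp(-d^{0.9}),\qquad \mathbb P\big(\Omega>\tfrac14\log d\big)\le\exp(-cD/\mu).$$

Thus an overlap that is too large for Proposition 7 already costs the entropy $D$, up to the factor $C\mu$.

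### 3.4 The Detection Threshold

**Theorem 9.** Under Assumption 1, there is a constant $C_0=C_0(\delta)$ such that the following hold.

(i) If $\tau\ge\tau_*\exp(C_0/\sqrt\mu)$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to1$.

(ii) If $\tau\le\tau_*\exp(-C_0/\sqrt\mu)$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$.

In particular, let $m\to\infty$ and fix $\varepsilon>0$. Then the distance tends to one if $\tau\ge(1+\varepsilon)\tau_*$, and to zero if $\tau\le(1-\varepsilon)\tau_*$.

The test used for (i) succeeds for every fixed $Q$ and $\pi$, so the theorem also gives the minimax threshold. The proof of (ii) has a consequence for estimation.

**Proposition 10.** Under the conditions of Theorem 9(ii),
$$\inf_{\widehat Q}\mathbb E_1\|\widehat Q-Q\|_F^2=(1-o(1))\,m,$$
where the infimum is over all estimators with values in $\mathbb R^{d\times m}$.

### 3.5 Explicit Forms of the Threshold

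**Proposition 11.** Suppose that Assumption 1 holds.

(i) If $m$ is fixed, then
$$\tau_*\asymp\max\Big\{(d\log d)^{1/m},\ \frac{(d\log d)^{2/m}}{\log n}\Big\},$$
with constants depending on $m$ and $\delta$.

In (ii)–(iv), assume also that $\log n/\log(md)\to\gamma\in(1,\infty)$.

(ii) If $m=o(\log d)$, then
$$\tau_*\sim\frac{m\,(md\log d)^{2/m}}{e\log(n/d)} .$$

(iii) If $m/\log d\to\kappa\in(0,\infty)$, then the critical correlation converges to the unique $\rho\in(0,1)$ satisfying
$$\min_{0\le s\le1}\Big\{(1-s)\gamma-\frac\kappa2\big[s\log(1-\rho^2)+\log(1-s^2\rho^2)\big]\Big\}=1 .$$
If $\gamma\ge\frac12+\kappa(e^{1/\kappa}-1)$, this gives $\tau_*\to e^{1/\kappa}-1$.

(iv) If $m/\log d\to\infty$, then
$$\frac{m\tau_*}{\log(md)}\to\begin{cases}1,&\gamma\ge3/2,\\[2pt] 2\big(\sqrt{2\gamma-1}-\sqrt{\gamma-1}\big)^2,&1<\gamma<3/2.\end{cases}$$

**Remark 12.** For $m=1$, part (i) gives $\sigma_*^2\asymp\min\{(d\log d)^{-1},\ \log n/(d\log d)^2\}$. This agrees with Gong, Wu and Xu (2026) in their low-dimensional range and closes their gap, up to constants, when $n\ge d^{1+\delta}$. When $n$ is polynomial in $d$, two responses already raise the tolerable noise variance from order $1/(d^2\log d)$ to order $1/d$.

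**Remark 13.** When $n$ is polynomial in $d$, constant noise can be tolerated once $m$ is a suitable multiple of $\log d$. For $m\gg\log d$ the critical noise variance is of order $m/\log d$. By contrast, the low-degree tests of Li (2025) fail for $m=o(d)$ even without noise. Our test takes time exponential in $D$, so the two results are compatible.

## 4 Discussion

We have identified the detection threshold of multivariate shuffled regression for every number of responses. Three questions are not answered here. For bounded $m$, Theorem 9 leaves a constant factor undetermined. Sample sizes $n\le(md)^{1+o(1)}$ are outside Assumption 1, and the lower bound on $s$ in Proposition 3(i) degenerates there. Finally, we have shown that estimating $Q$ is impossible below the threshold, but not that consistent estimation is possible immediately above it.

## References

- Anderson, T. W. (2003). *An Introduction to Multivariate Statistical Analysis*, 3rd ed. Wiley.
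- Arratia, R., Barbour, A. D. and Tavaré, S. (2003). *Logarithmic Combinatorial Structures: A Probabilistic Approach*. European Mathematical Society.
- Bai, Z. and Hsing, T. (2005). The broken sample problem. *Probab. Theory Related Fields* 131.
- Butucea, C. and Ingster, Y. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* 19.
- DeGroot, M. H. and Goel, P. K. (1980). Estimation of the correlation coefficient from a broken random sample. *Ann. Statist.* 8.
- Elimelech, D. and Huleihel, W. (2023). Phase transitions in the detection of correlated databases. *ICML*.
- Even, M., Ganassali, L., Maier, J. and Massoulié, L. (2024). Aligning embeddings and geometric random graphs: informational results and computational approaches for the Procrustes–Wasserstein problem. *NeurIPS*.
- Gong, S., Wu, Y. and Xu, J. (2026). The broken-sample problem revisited II: detecting hidden linear dependencies. arXiv:2611.29186.
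- Gretton, A., Borgwardt, K., Rasch, M., Schölkopf, B. and Smola, A. (2012). A kernel two-sample test. *J. Mach. Learn. Res.* 13.
- Hayashi, M. (2006). General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. *IEEE Trans. Inform. Theory* 52.
- Jiao, S., Wu, Y. and Xu, J. (2025). The broken sample problem revisited: proof of a conjecture by Bai–Hsing and high-dimensional extensions. Preprint.
- Li, Z. (2025). A computational transition for detecting multivariate shuffled linear regression by low-degree polynomials. Preprint.
- Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.
- Pananjady, A., Wainwright, M. J. and Courtade, T. A. (2018). Linear regression with shuffled data: statistical and computational limits of permutation recovery. *IEEE Trans. Inform. Theory* 64.
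- Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. *COLT*.
- Wang, H., Wu, Y., Xu, J. and Yolou, I. (2022). Random graph matching in geometric models: the case of complete graphs. *COLT*.

## Appendix A Proofs of Main Results

We write $B=B(\tau)$, and $s$ denotes a minimizer in Definition 2 unless it is used as a free variable. Since $ng=\min(k,n)\le n^{1-s}k^s$ and $ng\le k$, we have
$$0\le g\le1,\qquad n\bar g\le1,\qquad n^2\iint g^2\,d\nu\,d\nu\le B .\tag{2}$$

### A.1 Proof of Proposition 1

Let $a=(x+y)/\sqrt2$ and $b=(x-y)/\sqrt2$. Then
$$\log k(x,y)=J+\frac\rho2\Big(\frac{|a|^2}{1+\rho}-\frac{|b|^2}{1-\rho}\Big).\tag{3}$$
Under $k_r\,d\nu\,d\nu$, the vectors $a$ and $b$ are independent and centered Gaussian, with covariances $(1+r)I_m$ and $(1-r)I_m$. The formula follows from the moment generating function of the chi-square distribution. ∎

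### A.2 Proof of Proposition 3

We have $\log B=\min_sf_\tau(s)$, where
$$f_\tau(s)=(1-s)\log n+sJ-\frac m2\log(1-s^2\rho^2).$$
All three terms are nonnegative. Hence a minimizer satisfies $(1-s)\log n\le\log B$, so $1-s\le(1+\delta/2)/(1+\delta)$. This proves (i).

Next, $\log B\le f_\tau(1)=2J$. Also $f_\tau\ge\min(\log n,J)$ and $\log B<\log n$, so $J\le\log B$. It follows that $c\log d\le J\le C\log d$. Since $m\rho^2=m(1-e^{-2J/m})$, we obtain (ii).

For (iii), let $s$ minimize $f_\tau$. The third term of $f_\tau$ is nondecreasing in $\tau$, so
$$\log B(\tau)-\log B(\tau')\ge f_\tau(s)-f_{\tau'}(s)\ge\frac{s_0}2\int_{\tau'}^{\tau}\frac{mu}{1+u}\,\frac{du}u .$$
By (ii), $mu/(1+u)\ge c\mu$ on the range of integration. ∎

### A.3 Proof of Proposition 4

Under $\mathbb P_0$ and given the covariates, the $Y_j$ are independent with law $\nu$. Hence $\mathbb E_0[e^{T_V}\mid X]=1$, and Markov's inequality applies. ∎

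### A.4 Proof of Proposition 5

The statistic is invariant under relabeling, so we may take $\pi$ to be the identity. Put $U_i=V^\top X_i$. The pairs $(U_i,Y_i)$ are independent and identically distributed, and both marginals are $\nu$. Define
$$\tilde g(x,y)=g(x,y)-\bar g(x)-\bar g(y)+\iint g\,d\nu\,d\nu,\qquad S=\sum_{i,j=1}^n\tilde g(U_i,Y_j),$$
$$\varphi(z)=e^{\lambda z}-1-\lambda z,\qquad \Phi=n\int\varphi(\xi_V)\,d\nu .$$
We have $S=\sum_j\xi_V(Y_j)-n\int\xi_V\,d\nu$. The inequality $\log z\le z-1$ therefore gives
$$T_V\ge\lambda S-\Phi .\tag{4}$$

Let $A=n\,\mathbb E\,g(U_1,Y_1)$. By (2), the diagonal part of $S$ has mean at least $A-1$. Because $|\tilde g-g|\le2/n$ and $g^2\le g$, its variance is at most $2A+8$.

The off-diagonal terms have mean zero. The kernel $\tilde g$ is centered in each argument, so the terms indexed by $(i,j)$ and $(i',j')$ are uncorrelated unless $\{i,j\}=\{i',j'\}$. Their sum thus has variance at most
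$$2n^2\iint\tilde g^2\,d\nu\,d\nu\le2n^2\iint g^2\,d\nu\,d\nu\le2B .$$

Lemma 14 gives $A\ge\beta B$. By Proposition 3(ii), $\beta^{-1}=d^{o(1)}$, while $B\ge d^{1/2}$. Chebyshev's inequality yields
$$\mathbb P_1(S<\beta B/2\mid Q)\le\frac{C(A+B)}{A^2}\le\frac C{\beta^2B}\to0 .$$
Likewise, Lemma 15 gives $\mathbb P_1(\Phi>4\lambda^2B\mid Q)\le C/(\lambda^4B)\to0$. Outside these two events, (4) shows that
$$T_V\ge\lambda\beta B/2-4\lambda^2B=\beta^2B/64 .$$
All the bounds are uniform in $Q$ and $V$. ∎

### A.5 Proof of Proposition 6

Neither expectation depends on $Q$, by rotation invariance. The mean $\mathbb E_0L_Q^\circ$ is the probability under $\mathbb P_1$ that the true pair $(Q,\pi)$ is regular. For the true pair, the $k_i$ are independent. We have $\log_+z\le z^s/s$, $(\log_+z)^2\le4z^s/s^2$ and $n\,\mathbb E_{[\rho]}(k/n)^s=B$. Hence $\sum_i\log_+(k_i/n)$ has mean at most $B/s_0$ and variance at most $4B/s_0^2$. Since $B\to\infty$, Chebyshev's inequality gives $\mathbb E_0L_Q^\circ\to1$.

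Put $\hat k=\min(k,n)$, so that $k=\hat k\exp\{\log_+(k/n)\}$. By the definition of regularity,
$$L_Q^\circ\le e^{2B/s_0}\hat L,\qquad \hat L=\frac1{n!}\sum_\pi\prod_{i=1}^n\hat k(Q^\top X_{\pi(i)},Y_i).$$
Expand $\hat L^2$ as an average over two permutations. The union of the two matchings splits into alternating cycles, whose lengths are twice the cycle lengths of a uniform permutation. Distinct cycles involve independent observations. Therefore
$$\mathbb E_0\hat L^2=\mathbb E\prod_\ell a_\ell^{N_\ell},$$
where $N_\ell$ counts the $\ell$-cycles of a uniform permutation, and
$$a_\ell=\int\prod_{i=1}^\ell\hat k(x_i,y_i)\,\hat k(x_{i+1},y_i)\,d\nu^{\otimes2\ell},\qquad x_{\ell+1}=x_1 .$$

We bound $a_\ell$ in two ways. First, replacing every $\hat k$ by $k$ gives
$$a_\ell\le\int k_{\rho^{2\ell}}(x,x)\,d\nu(x)=(1-\rho^{2\ell})^{-m}.\tag{5}$$
Second, replace one factor by $n^{1-s}k^s$ and the others by $k$. The semigroup property gives $a_\ell\le n^{1-s}\mathbb E_{[r]}k^s$ with $r=\rho^{2\ell-1}$. By Proposition 1 and $r\le\rho$,
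$$a_\ell\le B\Big(\frac{1+s\rho}{1+s\rho w_\ell}\Big)^{m/2}\le B,\qquad w_\ell=\sum_{j=0}^{2\ell-2}\rho^j .\tag{6}$$

Let $\ell_0=\lceil1/(1-\rho)\rceil$ and $q=\lceil\log(2m)\rceil$. We treat three ranges of $\ell$.

*Range $\ell\le\ell_0$.* If $\rho\ge1/2$, then $w_\ell\ge\ell\rho^{1/(1-\rho)}\ge\ell/4$, and (6) gives $a_\ell\le4B/\sqrt{s_0\ell}$. If $\rho<1/2$, then $\ell_0\le2$ and the same bound follows from $a_\ell\le B$. Hence $\sum_{\ell\le\ell_0}a_\ell/\ell\le CB$.

*Range $\ell_0<\ell\le q\ell_0$.* By (6), these terms satisfy $\sum a_\ell/\ell\le B\log q\le B\log(2m)$.

*Range $\ell>q\ell_0$.* Here $m\rho^{2\ell}\le me^{-2\ell/\ell_0}\le\frac12e^{-\ell/\ell_0}$. By (5), $a_\ell-1\le2m\rho^{2\ell}\le e^{-\ell/\ell_0}$, so $\sum(a_\ell-1)_+/\ell\le1$.

Lemma 16 now gives $\mathbb E_0\hat L^2\le\exp\{CB\log(2m)\}$, and the claim follows. ∎

### A.6 Proof of Proposition 7

Put $R=\rho^2M$, so that $\|R\|<1$. For a standard Gaussian $X\in\mathbb R^d$, the function
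$$\mathcal K(y,y')=\mathbb E\big[k(Q^\top X,y)\,k(Q'^\top X,y')\big]$$
is the density, relative to $\nu\otimes\nu$, of two standard Gaussian vectors with cross-covariance $R$. It is therefore the density relative to $\nu$ of the Markov kernel $y\mapsto N(R^\top y,\ I-R^\top R)$. The $\ell$-step kernel has the same form with $R^\ell$ in place of $R$. A linear change of variables shows that its integral along the diagonal is
$$b_\ell=\det(I-R^\ell)^{-1}.$$
Integrating out the covariates and splitting into cycles as in A.5, we get
$$\mathbb E_0[L_QL_{Q'}]=\mathbb E\prod_\ell b_\ell^{N_\ell}.$$

Let $x_i=\rho^2\theta_i$. We have $\log b_\ell=\sum_{j\ge1}\mathrm{tr}(R^{\ell j})/j$, and Weyl's inequality gives $|\mathrm{tr}\,R^j|\le\sum_ix_i^j$. Thus $\log b_1\le\Omega$. For $\ell\ge2$, comparing power series gives
$$\log b_\ell\le-\sum_i\log(1-x_i^\ell)\le-\sum_ix_i^{\ell-2}\log(1-x_i^2)\le2\sum_ix_i^{\ell-2}h(x_i)\le2\Omega .$$
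Moreover,
$$\sum_{\ell\ge2}\frac{x^{\ell-2}}\ell=\frac12+\frac x3+\sum_{j\ge2}\frac{x^j}{j+2}\le1+h(x).$$
Using $e^z-1\le ze^z$ for $z\ge0$, we obtain
$$\sum_{\ell\ge1}\frac{(b_\ell-1)_+}\ell\le e^{2\Omega}\{\Omega+2\Omega(1+\Omega)\}\le3\Omega e^{3\Omega}.$$
Lemma 16 completes the proof. ∎

### A.7 Proof of Proposition 8

We may fix $Q$ to consist of the first $m$ coordinate vectors, and let $Q'$ be the first $m$ columns of a Haar orthogonal matrix. We treat the two terms of $\Omega$ separately. Recall that $m\rho^2\le C\mu$.

*The trace term.* On either connected component of the orthogonal group, a function $F$ that is $L$-Lipschitz in the Frobenius norm satisfies
$$\mathbb P(F\ge\mathbb EF+u)\le\exp\{-(d-2)u^2/(24L^2)\};$$
see Meckes (2019, Theorem 5.17). The function $\mathrm{tr}\,M$ is $\sqrt m$-Lipschitz and has mean zero on each component. Therefore
$$\mathbb P(\rho^2|\mathrm{tr}\,M|>x)\le2\exp(-c\,dm\,x^2/\mu^2).\tag{7}$$
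For $x=\varepsilon/2$, the exponent is at least $c\varepsilon^2d/\log d$ in absolute value. For $x=\frac18\log d$, it is at least $cD/\mu$.

*The second term.* Suppose first that $m\ge(\log d)^3$. Then $\rho\to0$, and the term is at most $m\rho^4\le C(\log d)^2/m\to0$ for every $Q'$.

Suppose now that $m<(\log d)^3$. Comparing power series gives $h(\rho^2\theta)\le-\rho^4\log(1-\theta^2)$. The term is thus at most $-\rho^4\log W$, where $W=\det(I-M^\top M)$. Write $Q'=G(G^\top G)^{-1/2}$ with $G$ a standard Gaussian $d\times m$ matrix, and let $G_2$ consist of its last $d-m$ rows. Then
$$W=\frac{\det(G_2^\top G_2)}{\det(G^\top G)} .$$
This is Wilks' statistic. It is distributed as a product of independent $\mathrm{Beta}((d-m+1-i)/2,\ m/2)$ variables, $1\le i\le m$; see Anderson (2003, Theorem 8.4.1).

For a $\mathrm{Beta}(a,b)$ variable and $0<u<a$, the logarithm of the moment of order $-u$ is
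$$\log\frac{\Gamma(a-u)\Gamma(a+b)}{\Gamma(a)\Gamma(a+b-u)}\le bu\,(\log\Gamma)''(a-u).$$
Take $u=d/4$. Then $a-u\ge d/5$ and $(\log\Gamma)''(a-u)\le6/d$, so $\mathbb EW^{-d/4}\le e^{m^2}$. By Markov's inequality,
$$\mathbb P\Big(\sum_ih(\rho^2\theta_i)>x\Big)\le\exp\Big(m^2-\frac{dx}{4\rho^4}\Big).$$
For $x=\varepsilon/2$, this is at most $\exp(-\varepsilon d/9)$. For $x=\frac18\log d$, it is at most $\exp(-cD/\mu)$, because $\rho^{-4}\ge\rho^{-2}\ge cm/\mu$. Together with (7), this proves both claims. ∎

### A.8 Proof of Theorem 9

Let $K$ be a large constant depending only on $\delta$, and define $\tau_\pm$ by
$$B(\tau_\pm)=D\exp(\pm K\sqrt\mu).$$
Both points lie in $\mathcal T$ for large $d$. By Proposition 3(iii), $|\log(\tau_\pm/\tau_*)|\le C_0/\sqrt\mu$ with $C_0=CK$. By monotonicity in $\tau$, it suffices to prove (i) at $\tau_+$ and (ii) at $\tau_-$.

(i) Let $\mathcal N\subset\mathcal V$ be a maximal $\eta$-separated set in the operator norm. It is an $\eta$-net, and comparing volumes gives $|\mathcal N|\le(3/\eta)^{md}\le e^{CD}$. Reject the null if
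$$\max_{V\in\mathcal N}T_V\ge\beta^2B/64 .$$
Proposition 5 shows that the power tends to one. Since $\beta^2\ge\exp(-C\sqrt\mu)$, we may choose $K$ so that $\beta^2B/64\ge\log|\mathcal N|+D$. By Proposition 4, the size of the test is then at most $e^{-D}$.

(ii) Let $L$ and $L^\circ$ be the averages of $L_Q$ and $L_Q^\circ$ over uniform $Q$. Then $L=d\mathbb P_1/d\mathbb P_0$ and $0\le L^\circ\le L$. Proposition 6 gives $\mathbb E_0L^\circ\to1$. For independent uniform $Q$ and $Q'$,
$$\mathbb E_0(L^\circ)^2=\mathbb E\,\Psi(Q,Q'),\qquad \Psi(Q,Q')=\mathbb E_0[L_Q^\circ L_{Q'}^\circ].$$

Fix $\varepsilon>0$. By Propositions 7 and 8,
$$\mathbb E\big[\Psi\,\mathbf 1\{\varepsilon<\Omega\le\tfrac14\log d\}\big]\le\exp(d^{3/4}\log d-d^{0.9})\to0 .$$
By the Cauchy–Schwarz inequality and Propositions 6 and 8,
$$\mathbb E\big[\Psi\,\mathbf 1\{\Omega>\tfrac14\log d\}\big]\le\exp\{CB\log(2m)-cD/\mu\}.$$
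Since $\log(2m)\le2\mu$, we have $B\log(2m)\le2\mu^2e^{-K\sqrt\mu}D/\mu$. The supremum of $\mu^2e^{-K\sqrt\mu}$ over $\mu\ge1$ tends to zero as $K\to\infty$. Hence the last bound tends to zero if $K$ is large enough. We have shown that
$$\mathbb E[\Psi\,\mathbf 1\{\Omega>\varepsilon\}]\to0,\qquad\text{while}\qquad\Psi\le\exp(3\varepsilon e^{3\varepsilon})\ \text{ on }\{\Omega\le\varepsilon\}.\tag{8}$$

As $\varepsilon$ is arbitrary, $\limsup\mathbb E_0(L^\circ)^2\le1$, and so $L^\circ\to1$ in $L^2(\mathbb P_0)$. Finally,
$$2\,\mathrm{TV}(\mathbb P_0,\mathbb P_1)=\mathbb E_0|L-1|\le\mathbb E_0|L^\circ-1|+1-\mathbb E_0L^\circ\to0 .\qquad∎$$

### A.9 Proof of Proposition 10

We pass from the second moment to estimation by a change of measure, in the spirit of Reeves, Xu and Zadik (2019). Adding noise cannot lower the Bayes risk, so we may take $\tau=\tau_-$.

Let $(Q',\pi')$ be an independent draw from the posterior. The Bayes risk equals $m-\mathbb E\,\mathrm{tr}(Q^\top Q')$. The pair $(Q',\pi')$ has the same joint law with the data as $(Q,\pi)$. Thus, with probability $1-o(1)$, both pairs are regular and $L\ge1/2$.

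Relative to the product of $\mathbb P_0$ and two copies of the prior, the joint density of the data and the two pairs is the product of the two conditional likelihood ratios divided by $L$. Hence, for fixed $u>0$,
$$\mathbb P\{|\mathrm{tr}(Q^\top Q')|>um\}\le o(1)+2\,\mathbb E\big[\Psi\,\mathbf 1\{|\mathrm{tr}\,M|>um\}\big],$$
where $Q$ and $Q'$ are independent and uniform in the expectation on the right. By (8) with $\varepsilon=1$, that expectation is at most $o(1)+C\,\mathbb P(|\mathrm{tr}\,M|>um)$. This tends to zero by the concentration inequality in A.7. Since $|\mathrm{tr}(Q^\top Q')|\le m$, we conclude that $\mathbb E\,\mathrm{tr}(Q^\top Q')=o(m)$. ∎

### A.10 Proof of Proposition 11

Take $\tau=\tau_*$, so that $\frac12\log D\le J\le\log D$. Put $\Lambda=\log n-J$ and note that $\Lambda\asymp\log n$. With $x=1-s$, equation (1) becomes
$$D^{2/m}=(1+\tau)\min_{0\le x\le1}\frac{\exp(2x\Lambda/m)}{(1-\rho^2)+\rho^2(2x-x^2)} .\tag{9}$$

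(i) Here $\tau\to\infty$, and the denominator in (9) is of order $x+1/\tau$. The minimum is therefore of order $\min(\tau,\Lambda)$. Thus $D^{2/m}\asymp\tau\min(\tau,\log n)$, which gives the claim.

(ii) Let $y=\Lambda/m$, which tends to infinity. Then $1-\rho^2=e^{-2J/m}=o(1/y)$. Substitute $u=2xy$. The denominator in (9) is at most $(u+o(1))/y$, uniformly in $u$, and it equals $(1+o(1))/y$ at $u=1$. Hence the minimum is $(1+o(1))ey$, and $D^{2/m}\sim e\tau\Lambda/m$. Taking logarithms gives $J=\log D-O(m\log y)\sim\log d$. Therefore $\Lambda\sim\log(n/d)$, and the formula follows.

(iii) The critical correlation stays in a compact subset of $(0,1)$. Divide the identity $\min_sf_\tau(s)=\log D$ by $\log d$ and pass to the limit along a subsequence. The convergence is uniform in $s$, so every limit point solves the stated equation. At a solution the minimizer is at least $1-1/\gamma>0$, so the left side is strictly increasing there, and the solution is unique. The expression is convex in $s$. At $1-\rho^2=e^{-1/\kappa}$, its value at $s=1$ is one, and its derivative there is $-\gamma+\frac12+\kappa(e^{1/\kappa}-1)$. This proves the last assertion.

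(iv) Now $\rho\to0$, $m\tau\sim2J$ and $-\frac m2\log(1-s^2\rho^2)=(1+o(1))s^2J$, uniformly in $s$. Every limit point $j$ of $J/\log(md)$ satisfies
$$\min_{0\le s\le1}\{(1-s)\gamma+(s+s^2)j\}=1 .$$
If $\gamma\ge3/2$, the solution is $j=1/2$, with $s=1$. Otherwise $s=(\gamma-j)/(2j)$ and $\gamma-(\gamma-j)^2/(4j)=1$. This gives $\sqrt j=\sqrt{2\gamma-1}-\sqrt{\gamma-1}$. ∎

## Appendix B Auxiliary Lemmas

### B.1 Lemmas for Proposition 5

**Lemma 14.** Under the conditions of Proposition 5, let $X$ and $Z$ be independent and standard Gaussian, and let $Y=\rho Q^\top X+\sqrt{1-\rho^2}Z$. Then
$$\mathbb E\min\{k(V^\top X,Y),n\}\ge\beta B .$$

*Proof.* Let $\iota=\log k(Q^\top X,Y)$. By (3),
$$\iota=J+\frac\rho2(|\zeta_1|^2-|\zeta_2|^2),$$
where $\zeta_1,\zeta_2\in\mathbb R^m$ are independent and standard Gaussian. Let $\mathbb P^s$ be the probability measure with density proportional to $e^{s\iota}$. Under $\mathbb P^s$, the two vectors remain independent and Gaussian, with covariances $I_m/(1-s\rho)$ and $I_m/(1+s\rho)$. The component of $X$ orthogonal to the columns of $Q$ keeps its law.

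We have $f_\tau'(s)=\mathbb E^s\iota-\log n$. Since $s>0$ is a minimizer, $\mathbb E^s\iota\le\log n$, with equality if $s<1$. The variance $\omega^2$ of $\iota$ under $\mathbb P^s$ is at most $m\rho^2/(1-s\rho)^2$, so $(1-s)\omega\le\sqrt{m\rho^2}$.

The variable $\Delta=\iota-\mathbb E^s\iota$ is a weighted sum of independent centered chi-square variables, so $\mathbb E^s\Delta^4\le15\omega^4$. By the Cauchy–Schwarz and Hölder inequalities,
$$\mathbb P^s(\Delta\le0)\ge\frac{(\mathbb E^s|\Delta|)^2}{4\omega^2}\ge\frac{\omega^4}{4\,\mathbb E^s\Delta^4}\ge\frac1{60}.$$
Chebyshev's inequality gives $\mathbb P^s(\Delta<-12\omega)\le1/144$.

Proposition 3(ii) gives $1+\tau\le d^p$. Since $1/(1-s\rho)\le2(1+\tau)$, we get $\mathbb E^s(|X|^2+|Y|^2)\le6d^{p+1}$. Consequently, the event
$$\mathcal E=\{-12\omega\le\Delta\le0,\ \ |X|^2+|Y|^2\le d^{p+2}\}$$
has $\mathbb P^s(\mathcal E)\ge1/110$ for large $d$.

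On $\mathcal E$, we have $\iota\le\log n$ and $e^{(1-s)\iota}\ge n^{1-s}\exp(-12\sqrt{m\rho^2})$. On the same event,
$$|\log k(V^\top X,Y)-\iota|\le(1+\tau)\,\eta\,|X|(|X|+|Y|)\le2d^{2p+2}\eta\le1 .$$
Therefore
$$\mathbb E\min\{k(V^\top X,Y),n\}\ge e^{-1}\,\mathbb E[e^\iota\mathbf 1_{\mathcal E}]\ge e^{-1}\exp(-12\sqrt{m\rho^2})\,B\,\mathbb P^s(\mathcal E)\ge\beta B .\qquad∎$$

**Lemma 15.** The variable $\Phi$ in A.4 satisfies $\mathbb E\Phi\le2\lambda^2B$ and $\mathrm{Var}(\Phi)\le CB$.

*Proof.* Let $v(y)=n\int g(x,y)^2d\nu(x)$. By (2), $v\le1$ and $\int v\,d\nu\le B/n$.

For fixed $y$, the variable $\xi_V(y)$ is a sum of independent centered terms bounded by one, and its variance is at most $v(y)$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathbb E\,\varphi(\xi_V(y))\le e^{\lambda^2v(y)}-1\le2\lambda^2v(y).$$
Integrating over $y$ proves the first claim.

For the variance, replace $U_1$ by an independent copy $U_1'$, and let $\Phi'$ be the resulting value. Put
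$$\xi_0(y)=\sum_{i\ge2}\{g(U_i,y)-\bar g(y)\},\qquad w(y)=g(U_1,y)+g(U_1',y)\in[0,2].$$
The two values of $\xi_V(y)$ differ by at most $w(y)$, and each is within $w(y)+1/n$ of $\xi_0(y)$. Since $|\varphi'(z)|\le|z|e^{|z|}$,
$$|\Phi-\Phi'|\le C\int nw\,(|\xi_0|+w+1/n)\,e^{|\xi_0|}\,d\nu .$$
We have $\int nw\,d\nu\le2$, so the Cauchy–Schwarz inequality yields
$$\mathbb E(\Phi-\Phi')^2\le C\int\mathbb E\big[nw\,(\xi_0^2+w^2+n^{-2})\,e^{2|\xi_0|}\big]\,d\nu .$$

For fixed $y$, the variables $w$ and $\xi_0$ are independent, with $\mathbb E[nw]\le2$ and $\mathbb E[nw^3]\le8v$. As in the first part, $\mathbb Ee^{\pm3\xi_0}\le e^{Cv}$, and hence $\mathbb Ee^{2|\xi_0|}\le C$. Since $z^2e^{2|z|}\le C(\cosh3z-1)$, we also have $\mathbb E[\xi_0^2e^{2|\xi_0|}]\le Cv$. It follows that
$$\mathbb E(\Phi-\Phi')^2\le C\int(v+n^{-2})\,d\nu\le CB/n .$$
The Efron–Stein inequality, $\mathrm{Var}(\Phi)\le\frac n2\mathbb E(\Phi-\Phi')^2$, completes the proof. ∎

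### B.2 A Lemma for Propositions 6 and 7

**Lemma 16.** Let $N_\ell$ be the number of $\ell$-cycles of a uniform permutation of $n$ elements. For all $a_1,a_2,\ldots\ge0$,
$$\mathbb E\prod_\ell a_\ell^{N_\ell}\le\exp\Big\{\sum_{\ell\ge1}\frac{(a_\ell-1)_+}\ell\Big\}.$$

*Proof.* Put $u_\ell=(a_\ell-1)_+$. Then
$$\prod_\ell a_\ell^{N_\ell}\le\prod_\ell(1+u_\ell)^{N_\ell}=\sum_{j_1,j_2,\dots\ge0}\ \prod_\ell\binom{N_\ell}{j_\ell}u_\ell^{j_\ell}.$$
The binomial moments of the cycle counts are
$$\mathbb E\prod_\ell\binom{N_\ell}{j_\ell}=\mathbf 1\Big\{\sum_\ell\ell j_\ell\le n\Big\}\prod_\ell\frac1{\ell^{j_\ell}j_\ell!};$$
see Arratia, Barbour and Tavaré (2003, Lemma 1.1). Dropping the indicator and summing the exponential series proves the lemma. ∎
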